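\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vol}{{\bf vol}}

\begin{document}

\title{Coloring Graphs that Exclude a Biclique as an Immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The immersion analog of Hadwiger's Conjecture asserts that every graph $G$ contains the complete graph on $\chi(G)$ vertices as an immersion. Its biclique version asks for every complete bipartite graph on $\chi(G)$ vertices instead. Both statements are known for graphs of independence number two.
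We prove the biclique version, with the optimal leading constant, for all graphs whose independence number is $o(\chi(G))$: such a graph contains as an immersion every bipartite graph on $(1-o(1))\chi(G)$ vertices. More generally, this holds for every graph on $o(\chi(G)^{2})$ vertices.
\end{abstract}

\section{Introduction}

A graph $G$ contains a graph $H$ as an immersion if the vertices of $H$ can be represented by distinct vertices of $G$ and its edges by edge-disjoint paths. (Definitions are given in Section~\ref{sec:def}.) The structure of the graphs that exclude a fixed immersion is usually described in terms of edge cuts. Giannopoulou, Kami\'nski and Thilikos~\cite{GKT} decomposed the graphs with no immersion of $K_{5}$ or $K_{3,3}$ along cuts of at most three edges. DeVos and Malekian~\cite{DM} found the exact structure when only $K_{3,3}$ is excluded, and Wollan~\cite{Wollan} gave a rough structure for every excluded graph.

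The main open problem on these classes concerns their chromatic number. Lescure and Meyniel~\cite{LM} and Abu-Khzam and Langston~\cite{AKL} conjectured that every graph of chromatic number $k$ contains $K_{k}$ as an immersion (a strong one, in the case of~\cite{LM}). This holds for $k\leq 7$~\cite{LM,DKMO}. DeVos et al.~\cite{DDFMMS} obtained the first linear bound. It was improved by Dvo\v{r}\'ak and Yepremyan~\cite{DY} and then by Gauthier, Le and Wollan~\cite{GLW}, who showed that chromatic number $3.54k+4$ forces $K_{k}$.

Much of the recent work restricts the independence number $\alpha(G)$, following Vergara~\cite{Vergara}. Botler et al.~\cite{Botler} considered the {\em biclique version} of the conjecture, which states that $G$ contains $K_{s,t}$ as an immersion whenever $s+t\leq\chi(G)$. They proved that an $n$-vertex graph with $\alpha(G)=2$ contains every biclique on $\lceil n/2\rceil$ vertices. For $\alpha(G)=2$ the full conjecture has since been proved by Dahlke~\cite{Dahlke}, and its strong form by Deng and Wu~\cite{DW}. For larger independence number, Bustamante et al.~\cite{BQSZ} conjectured a clique immersion of order $n/\alpha(G)$, and Bustamante~\cite{Bustamante} recently reached the order $n/(2\alpha(G)-3/2)$. Already for $\alpha(G)=3$, the bicliques provided by these results are too small by a constant factor.

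In this paper we remove that factor for a wide range of independence numbers. We prove that for every $\varepsilon>0$ there is a $\gamma>0$ such that every graph $G$ with $\alpha(G)\leq\gamma\chi(G)$ contains as an immersion every bipartite graph on at most $(1-\varepsilon)\chi(G)$ vertices (Theorem~\ref{thm:main}). Complete graphs show that the leading constant is best possible. The result is asymptotic, and it settles neither the clique conjecture nor the biclique version for arbitrary graphs.

The proof has two parts, which meet at the same degree. Suppose that $s\leq t$ and that $G$ is color-critical, with chromatic number slightly larger than $s+t$. If $G$ has a vertex of degree at most about $2t+s$, then a recoloring argument provides $s$ color classes, each of which routes the paths of one branch vertex (Section~\ref{sec:color}). Otherwise we use only the degrees: we show that average degree slightly larger than $2t+s$ forces $K_{s,t}$ (Sections~\ref{sec:dense} and~\ref{sec:avg}).

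\section{Definitions}\label{sec:def}

Graphs are finite and simple. We write $d(v)$ for the degree of a vertex $v$ and $N(v)$ for its neighborhood. For a vertex set $X$ we let $N(X)=\bigcup_{v\in X}N(v)$ and $\vol(X)=\sum_{v\in X}d(v)$. We denote by $e(X)$ the number of edges inside $X$ and by $\partial(X)$ the number of edges with exactly one end in $X$. A {\em $q$-coloring} is a partition of the vertex set into $q$ independent, possibly empty, {\em classes}. A graph is {\em $k$-critical} if it has chromatic number $k$ and the removal of any vertex lowers its chromatic number.

Asymptotic notation refers to $t\to\infty$, or to $k\to\infty$ in Section~\ref{sec:color}. It may depend on the constants that have been fixed, but it is uniform in $s$ and in the graph. We use Hoeffding's inequality for independent variables and for sampling without replacement.

\paragraph{Immersions.}
A graph $H$ is an {\em immersion} of $G$ if there are an injection $\varphi:V(H)\to V(G)$ and pairwise edge-disjoint paths joining $\varphi(u)$ to $\varphi(v)$, one for each $uv\in E(H)$. This relation is transitive. We say that $G$ contains $K_{s,t}$ {\em with defect $\mu$} if there are disjoint sets $S,T\subseteq V(G)$, with $|S|\leq s$ and $|T|\leq t$, and edge-disjoint paths that join at least $st-\mu$ distinct pairs of $S\times T$.

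\begin{lemma}\label{lem:clean}
Let $b$ be a positive integer. If $G$ contains $K_{s+2b,t+2b}$ with defect $b^{2}/8$, then $K_{s,t}$ is an immersion of $G$.
\end{lemma}

\begin{proof}
Form the bipartite graph of the joined pairs, and add isolated vertices so that its sides have sizes $s+2b$ and $t+2b$. It misses at most $b^{2}/8$ edges. Remove from each side the $b$ vertices that miss the most edges. Each remaining vertex misses at most $b/8$ edges, so no added vertex remains, and the remaining graph is an immersion of $G$. Split its sides as $S\cup S_{0}$ and $T\cup T_{0}$, where $|S_{0}|=|T_{0}|=b$.

We join the missing pairs $(u,\tau)\in S\times T$ one at a time, by paths $u\,\tau_{0}\,u_{0}\,\tau$ with $\tau_{0}\in T_{0}$ and $u_{0}\in S_{0}$. At each moment $u$ has at least $3b/4$ unused edges to $T_{0}$, and $\tau$ has at least $3b/4$ unused edges to $S_{0}$. At most $b^{2}/4<(3b/4)^{2}$ pairs of $T_{0}\times S_{0}$ are missing or used. Hence a path is always available.
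\end{proof}

\paragraph{Fractional packings.}
Let ${\cal P}$ be a family of non-empty subsets of a set of {\em resources}, repetitions being allowed, and let $x:{\cal P}\to\mathbb{R}_{\geq0}$. The {\em load} of a resource is the total weight of the sets containing it. The {\em joint load} of two distinct resources is the total weight of the sets containing both. We write $x({\cal P})$ for the total weight. We use the following form of the Frankl--R\"odl--Pippenger theorem, due to Kahn~\cite{Kahn}.

\begin{theorem}\label{thm:kahn}
For all $L$ and $\eta>0$ there is a $\xi>0$ with the following property. If all sets of ${\cal P}$ have size at most $L$, all loads are at most $1$ and all joint loads are at most $\xi$, then ${\cal P}$ has at least $(1-\eta)x({\cal P})$ pairwise disjoint members.
\end{theorem}

We need to allow some sets of size two that have large weight.

\begin{lemma}\label{lem:round}
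Fix $L$ and $C$. Suppose that there are at most $Ct^{2}$ resources, all sets of ${\cal P}$ have size at most $L$, all loads are at most $1$ and all joint loads are at most $C/t$. Let $D_{1},D_{2},\dots$ be disjoint pairs of resources, and let $\rho_{i}\in[0,8/9]$ be such that both members of $D_{i}$ have load at most $1-\rho_{i}$. Then there are $x({\cal P})+\sum_{i}\rho_{i}-o(t^{2})$ pairwise disjoint sets among the members of ${\cal P}$ and the pairs $D_{i}$.
\end{lemma}

\begin{proof}
Select each $D_{i}$ independently with probability $\rho_{i}$. A resource or a set {\em survives} if it meets no selected pair. Let $x'(P)=x(P)/\Pr[P\text{ survives}]$ if $P$ survives, and $x'(P)=0$ otherwise. Then $x'\leq9^{L}x$ and $\mathbb{E}\,x'(P)=x(P)$.

Condition on the survival of a resource $y$. Its load under $x'$ has mean at most $1$. Two terms of this load are independent unless their sets meet a common pair $D_{i}$ that does not contain $y$. The variance is therefore at most $9^{2L}\cdot2LC/t$, and the expected excess of the load over $1$ is $O(t^{-1/2})$. Thus we can make all loads at most $1$ by removing an expected weight of $O(t^{3/2})$.

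Fix an outcome in which the remaining weight plus the number of selected pairs is at least its expectation. The joint loads are $O(1/t)$, so Theorem~\ref{thm:kahn} applies to the surviving sets.
\end{proof}

\paragraph{Weak regularity.}
For $x,y:V(G)\to[0,1]$ let
$$e(x,y)=\sum_{uv\in E(G)}\big(x(u)y(v)+x(v)y(u)\big).$$
We write $x(Q)=\sum_{v\in Q}x(v)$. The following is due to Frieze and Kannan~\cite{FK}.

\begin{theorem}\label{thm:fk}
For every $\zeta>0$ there is an $r$ such that every $n$-vertex graph has a partition $V_{1},\dots,V_{r}$ and numbers $d_{ij}\in[0,1]$ with $|e(x,y)-\sum_{i,j}d_{ij}\,x(V_{i})\,y(V_{j})|\leq\zeta n^{2}$ for all $x,y:V(G)\to[0,1]$.
\end{theorem}

\paragraph{Random walks.}
An {\em ordinary step} moves to a uniformly random neighbor. A {\em lazy step} stays put with probability $1/2$ and is an ordinary step otherwise. Both preserve the distribution $\pi(v)=d(v)/\vol(V(G))$. We use the conductance bound of Sinclair and Jerrum~\cite{SJ} in the following form.

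\begin{theorem}\label{thm:mix}
Suppose that $G$ has no isolated vertices and that $\partial(Y)\geq\phi\,\vol(Y)$ whenever $\vol(Y)\leq\vol(V(G))/2$. If a walk starts from a distribution that is pointwise at most $M\pi$, then after $L$ lazy steps its total variation distance from $\pi$ is at most $\sqrt{M}(1-\phi^{2}/8)^{L}$.
\end{theorem}

\section{Preliminary results on colorful sets}\label{sec:color}

We call $(H,X)$ a {\em $q$-pair} if $H$ has a $q$-coloring and $X\subseteq V(H)$ meets every class of every $q$-coloring of $H$. Such a set $X$ is commonly called {\em colorful}. If $G$ is $k$-critical and $v\in V(G)$, then $(G\setminus v,N(v))$ is a $(k-1)$-pair.

When $|X|=q$, the classical Kempe chain argument gives an immersion of $K_{q}$ on $X$. The next lemma is a variant of that argument which allows us to move $X$ at the cost of one color.

\begin{lemma}\label{lem:push}
Let $(H,X)$ be a $q$-pair and let $I$ be a class of a $q$-coloring of $H$.
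\begin{enumerate}[(i)]
\item $(H\setminus I,X\setminus I)$ is a $(q-1)$-pair.
\item If $J\subseteq I\setminus X$ and $X_{J}=N(I\setminus J)\cap(X\cup N(J))$, then $(H\setminus I,X_{J})$ is a $(q-1)$-pair.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), add the class $I$ to any $(q-1)$-coloring of $H\setminus I$. For (ii), suppose that a class $C$ of a $(q-1)$-coloring of $H\setminus I$ avoids $X_{J}$. Then $C'=C\cap N(I\setminus J)$ avoids both $X$ and $N(J)$. Hence $C'\cup J$ is independent and avoids $X$. The set $(C\setminus C')\cup(I\setminus J)$ is independent as well. Replacing $C$ by these two sets gives a $q$-coloring of $H$ with a class that avoids $X$, a contradiction.
\end{proof}

The sets $X_{J}$ are the cuts that arise when one routes paths to $X$ along the edges incident to $I$. Routing through an independent set by Menger's Theorem is an established technique, see~\cite{BQSZ,Bustamante}, and the classes in which a given vertex has just one neighbor are central in~\cite{Dahlke}. We use Lemma~\ref{lem:push} to make all these cuts large at once.

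\begin{proposition}\label{prop:color}
For every $\eta>0$ there is a $\gamma>0$ such that the following holds. Let $G$ be a $k$-critical graph on at most $\gamma k^{2}$ vertices that has a vertex of degree $\delta\leq2k$. Then there are disjoint sets $U,M\subseteq V(G)$ with
$$|U|\geq2k-\delta-\eta k\qquad\text{and}\qquad|U|+|M|\geq(1-\eta)k,$$
and edge-disjoint paths that join all but at most $\eta k^{2}$ of the unordered pairs of $U\cup M$ that meet $U$.
\end{proposition}

\begin{proof}
Assume that $\eta<1$. Let $\zeta=\eta/11$ and $m=\lceil\zeta^{-2}\rceil$, and take $\gamma$ with $\sqrt{\gamma}\leq\zeta^{2}/m$. As $k\geq1/\gamma$, we may assume that $k$ is large. Call a $q$-pair $(H,X)$ {\em stable} if, for every $q$-coloring, every class $I$ and every $J\subseteq I\setminus X$,
\begin{equation}\label{eq:stable}
\sum_{I'\neq I}\min\{|X_{J}\cap I'|,m\}\geq|X|-\zeta k,
\end{equation}
where $I'$ ranges over the other classes.

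Start with $(G\setminus v,N(v))$, where $d(v)=\delta$. Suppose that~\eqref{eq:stable} fails for the current pair. Then at most $2k/m$ classes contain $m$ or more vertices of $X_{J}$. Apply Lemma~\ref{lem:push}(ii), and then remove these classes by Lemma~\ref{lem:push}(i). The colorful set shrinks by more than $\zeta k$, and at most $1+2\zeta^{2}k$ colors are lost. After at most $2/\zeta$ such steps we reach a stable $q$-pair $(H,X)$ with $|X|\leq\delta$ and $q\geq(1-5\zeta)k$.

Fix a $q$-coloring of $H$. At least $2q-|X|$ classes contain exactly one vertex of $X$, and at most $\sqrt{\gamma}k\leq\zeta k$ classes have more than $\sqrt{\gamma}k$ vertices. Let $U$ be the set of the vertices $u\in X$ whose class $I_{u}$ satisfies $I_{u}\cap X=\{u\}$ and $|I_{u}|\leq\sqrt{\gamma}k$. Then
\begin{equation}\label{eq:U}
|U|\geq2q-|X|-\zeta k\geq2k-\delta-\eta k.
\end{equation}

Using independent fair coins, choose a subset $M$ of $X\setminus U$ and a tournament on $U$. For $u\in U$ let
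$$Y_{u}=M\cup\{u'\in U\mid u\to u'\},\qquad A_{u}=V(H)\setminus\Big(I_{u}\cup\bigcup_{u'\to u}I_{u'}\Big),$$
and let $B_{u}$ be the bipartite subgraph of $H$ between $I_{u}$ and $A_{u}$. Notice that $Y_{u}\subseteq A_{u}$ and that the graphs $B_{u}$ are pairwise edge-disjoint. For $J\subseteq I_{u}\setminus\{u\}$ let
$$R(u,J)=A_{u}\cap N(I_{u}\setminus J)\cap(Y_{u}\cup N(J)).$$

\begin{claim}\label{cl:random}
With probability $1-o(1)$, $|R(u,J)|\geq|X|/2-2\zeta k$ for all $u$ and $J$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:random}]
Fix $u$ and $J$. By~\eqref{eq:stable}, there is a set $X'\subseteq X_{J}$ of $\lceil|X|-\zeta k\rceil$ vertices with at most $m$ vertices in each class. A vertex of $X'\cap I_{u'}$, where $u'\in U$, belongs to $R(u,J)$ whenever $u\to u'$. A vertex of $X'\cap(X\setminus U)$ belongs to $R(u,J)$ whenever it lies in $M$. All other vertices of $X'$ belong to $R(u,J)$ in every outcome.

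Thus $|R(u,J)|$ is bounded from below by a sum of independent variables with mean at least $|X'|/2$. The ranges of these variables have length at most $m$ and total length at most $2k$. By Hoeffding's inequality the desired bound fails with probability at most $e^{-\zeta^{2}k/m}$. There are at most $k2^{\sqrt{\gamma}k}\leq k2^{\zeta^{2}k/m}$ choices of $u$ and $J$, and the claim follows.
\end{proof}

With probability $1-o(1)$ we also have $|M|\geq|X\setminus U|/2-\zeta k$ and $|Y_{u}|\leq|X|/2+\zeta k$ for all $u\in U$. Fix an outcome with all these properties. By~\eqref{eq:U},
$$|U|+|M|\geq(|U|+|X|)/2-\zeta k\geq q-2\zeta k\geq(1-\eta)k.$$

Add to $B_{u}$ a new vertex $z$ adjacent to $Y_{u}$. Let $Z$ be a vertex set that contains $z$ but not $u$, and let $J=Z\cap I_{u}$. Every vertex of $R(u,J)$ has a neighbor in $Z$ and a neighbor outside $Z$, and so it is incident to an edge leaving $Z$. These edges are distinct, because no edge of our graph has both ends in $A_{u}$. Therefore the cut has at least $|R(u,J)|\geq|Y_{u}|-3\zeta k$ edges. By Menger's Theorem, $B_{u}$ contains edge-disjoint paths from $u$ to all but at most $3\zeta k$ vertices of $Y_{u}$. As $|U|\leq k$, taking these paths for all $u\in U$ proves the proposition.
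\end{proof}

\section{Preliminary results on dense graphs}\label{sec:dense}

In this section and the next, $1\leq s\leq t$ are integers and
$$\kappa=t+s/2.$$
Notice that $s/\kappa\leq2/3$ and $\kappa^{2}\geq9st/4$. Our aim is the following.

\begin{proposition}\label{prop:dense}
Fix $C$ and $\eta>0$, and let $t$ be sufficiently large. Every graph with at most $Ct$ vertices and average degree at least $2\kappa$ contains $K_{s,t}$ with defect $\eta t^{2}$.
\end{proposition}

We obtain edge-connectivity by passing to a minimal subgraph, in the manner of Mader~\cite{Mader}. Among the subgraphs with $n\geq s$ vertices and at least $\kappa n-st$ edges, let $H$ be one with $n$ minimum. For the rest of the section we work in $H$. We write $V=V(H)$, $\vol=\vol(V)$ and $c(y)=y(\kappa-y/2)$. The function $c$ is increasing on $[0,s]$, and $c(s)=st$.

\begin{observation}\label{obs:min}
We have $n>2t$ and $\vol\geq2\kappa n-2st\geq2tn$. Every $Y\subseteq V$ satisfies
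\begin{align}
e(Y)+\partial(Y)&\geq\kappa\min\{|Y|,n-s\},\label{eq:inc}\\
\partial(Y)&\geq c(\min\{|Y|,n-|Y|,s\}).\label{eq:cut}
\end{align}
In particular, $H$ has minimum degree at least $\kappa$.
\end{observation}

\begin{proof}
As $H$ has fewer than $n^{2}/2$ edges, $(n-2t)(n-s)=n^{2}-2\kappa n+2st$ is positive. This gives the first assertion. By minimality, $e(Y)<\kappa|Y|-st$ for every proper subset $Y$ of $V$ with $|Y|\geq s$. Applying this to $V\setminus Y$ gives~\eqref{eq:inc} when $|Y|\leq n-s$, and the remaining case follows by monotonicity. Applying it to both sides of a cut gives~\eqref{eq:cut} when both have at least $s$ vertices. If $|Y|\leq s$, then~\eqref{eq:cut} follows from~\eqref{eq:inc} and $e(Y)\leq|Y|^{2}/2$.
\end{proof}

When $H$ is nearly complete, paths of length at most four suffice.

\begin{lemma}\label{lem:near}
If $n\leq11st/(3\kappa)$, then $H$ contains $K_{s,t}$ with defect $\eta t^{2}$.
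\end{lemma}

\begin{proof}
Since $n>2t$, the hypothesis implies that $s>3t/4$. It also gives $n\leq22t/9$, $n-s\leq13t/9$ and $\kappa/n\geq27/44$. Let $r=n-2t$ and $f(v)=1-d(v)/n$, and let $\bar f$ be the average of $f$ over $V$. Observation~\ref{obs:min} gives $\bar f\leq r(n-s)/n^{2}$. On the interval $[2t,22t/9]$ the function $(n-2t)/n^{2}$ increases and the function $(n-3t/4)/n^{2}$ decreases. Hence
\begin{equation}\label{eq:f}
f(v)\leq f_{0}=\frac{17}{44},\qquad\bar f\leq\frac{13}{121},\qquad\frac{\bar ft}{r}\leq\frac{5}{16}.
\end{equation}

Partition $V$ uniformly at random into sets $S$, $T$ and $R$ of sizes $t$, $t$ and $r$. It is enough to join all but $\eta t^{2}$ pairs of $S\times T$. We join adjacent pairs by their edges, and call the other pairs {\em demands}. With probability $1-o(1)$ there are $(\bar f+o(1))t^{2}$ demands. By~\eqref{eq:f} we are done if $r\leq\eta t$, so assume that $r>\eta t$.

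By Hoeffding's inequality we may also assume the following, together with the statements obtained by exchanging $S$ and $T$.
\begin{itemize}
\item Every $u\in S$ has $(f(u)+o(1))t$ non-neighbors in $T$.
\item Every $u\in S$ satisfies $\sum_{u'\in N(u)\cap S}(1-f(u'))\geq(1-f_{0}-\bar f-o(1))t\geq t/2$.
\item The average of $f$ over $T$ is $\bar f+o(1)$.
\item Any two vertices $u',\tau'$ have at least $(1-f(u')-f(\tau')-o(1))r$ common neighbors in $R$.
\end{itemize}

For a demand $(u,\tau)$, choose $u'\in N(u)\cap S$ with probability proportional to $1-f(u')$. Independently, choose $\tau'\in N(\tau)\cap T$ with probability proportional to $1-f(\tau')$. Then choose uniformly a common neighbor $z\in R$ of $u'$ and $\tau'$. The resources are the edges and the demands. To the path $u\,u'z\,\tau'\tau$ we associate the set formed by its four edges and its demand, weighted by the probability of the path.

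Every demand has load $1$. An edge $uu'$ inside $S$ has load at most
$$2f(u)(1-f(u'))+2f(u')(1-f(u))+o(1)\leq4f_{0}(1-f_{0})+o(1)<1.$$
Next, fix $u'\in S$. For any demand, taking the expectation over $\tau'$,
\begin{align*}
\mathbb{E}\,\frac{1-f(u')}{1-f(u')-f(\tau')}&\leq1+\frac{2}{t}\sum_{\tau'\in T}\frac{f(\tau')(1-f(\tau'))}{1-f_{0}-f(\tau')}\\
&\leq1+2\bar f\,\frac{1-f_{0}}{1-2f_{0}}+o(1)<1.59.
\end{align*}
Thus an edge $u'z$ between $S$ and $R$ has load at most $1.59\cdot2\bar ft/r+o(1)$, which is less than $1$ by~\eqref{eq:f}. The edges inside $T$ and those between $T$ and $R$ are symmetric.

Every path has weight $O(t^{-3})$, and any two of its resources determine at least three of its five vertices. So the joint loads are $O(1/t)$, and Theorem~\ref{thm:kahn} joins all but $o(t^{2})$ demands by edge-disjoint paths. These paths use no edge between $S$ and $T$.
\end{proof}

From now on we assume that $n\geq11st/(3\kappa)$. Then $\vol\geq16st/3$, and we may define $w\in(0,1/4]$, $W$, $p$ and $\theta$ by
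$$w(1-w)=\frac{st}{\vol},\qquad W=1-w,\qquad p=\frac{s}{n},\qquad\theta=\frac{p}{W}.$$
We will choose the branch vertices at random. Each of the $t$ vertices on the larger side will reserve a part of its edges for itself, and will receive a $1/t$ share of all unreserved capacity. The next lemma is the cut condition for this scheme.

\begin{lemma}\label{lem:ineq}
Let $\tau\in V$ and $a:V\to[0,1]$, and set
$$D(a)=\sum_{v\in V}\min\{p,Wa(v)\}-\frac{s}{d(\tau)}\,a(N(\tau)),\qquad\Phi(a)=e(a,1-a).$$
Then $D(a)\leq W^{2}\Phi(a)/t+o(t)$.
\end{lemma}

\begin{proof}
In this proof we measure sizes of vertex sets, degrees and sums over vertices in units of $t$, and numbers of edges and sums over edges in units of $t^{2}$. Thus $t=1$, $s=2(\kappa-1)$, $1<\kappa\leq3/2$ and $n>2$. We have to show that $D\leq W^{2}\Phi+o(1)$.

\begin{claim}\label{cl:num}
We have $2w\leq\theta\leq6/11$ and $W\kappa\geq1$. Moreover:
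\begin{enumerate}[(i)]
\item If $\theta\leq1/2$, then $W^{2}\kappa^{2}(1+\theta)\geq2s$.
\item If $\theta>1/2$, then $s>3/4$, $W\kappa\geq2\theta$, $W^{2}\kappa(n-s)\geq s$ and $\frac{3}{8}W^{2}\kappa^{2}\geq s(1-\theta)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:num}]
We have $\theta=w\,\vol/n\geq2w$ and $\theta\leq3\kappa/(11W)\leq6/11$. If $\kappa\geq4/3$, then $W\kappa\geq1$ because $W\geq3/4$. Otherwise $\vol\geq4\geq2\kappa^{2}$, so $w(1-w)\leq(1-1/\kappa)/\kappa$, and hence $w\leq1-1/\kappa$.

Multiplying $\vol\geq2\kappa n-2s$ by $wW\theta/s$ gives $2\kappa w\leq\theta(1+2wW)\leq11\theta/8$. Therefore
$$W\kappa\geq z,\qquad\text{where }z=\kappa-\tfrac{11}{16}\theta>0.$$
We now regard $\kappa\in[1,3/2]$ and $\theta$ as independent variables.

For (i), the function $z^{2}(1+\theta)-4(\kappa-1)$ decreases in $\kappa$, as $z(1+\theta)<2$. At $\kappa=3/2$ the function $z^{2}(1+\theta)$ is log-concave in $\theta$. Its values at $\theta=0$ and $\theta=1/2$ are $9/4$ and $\frac{3}{2}(\frac{37}{32})^{2}$, and both exceed $2$.

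For (ii), we have $s=\theta Wn>3/4$. From $\kappa n\geq11s/3$ and $W^{2}\geq9/16$ we get $W\kappa/\theta=W^{2}\kappa n/s\geq33/16$ and $W^{2}\kappa(n-s)\geq\frac{9}{16}(\frac{11}{3}-\frac{3}{2})s>s$. Finally, for $1/2\leq\theta\leq6/11$ the function $\frac{3}{8}z^{2}-2(\kappa-1)(1-\theta)$ decreases in $\kappa$, as $\frac{3}{4}\cdot\frac{37}{32}<\frac{10}{11}$. At $\kappa=3/2$ it increases in $\theta$, and its value at $\theta=1/2$ is $\frac{3}{8}(\frac{37}{32})^{2}-\frac{1}{2}>0$.
\end{proof}

As a function of a single value $a(v)$, the difference $W^{2}\Phi-D$ is affine on $[0,\theta]$ and on $[\theta,1]$. So we may assume that $a$ takes only the values $0$, $\theta$ and $1$. Let $A=a(V)$ and $B=n-A$. Let $m_{a}$ and $m_{b}$ be the sizes of the supports of $a$ and $1-a$ respectively.

We first bound $D$ from above. It vanishes when $a$ is identically $1$. Lowering a value outside $N(\tau)$ does not increase it. Lowering a value in $N(\tau)$ from $1$ to $\theta$ or to $0$ increases the corresponding term by at most $(1-\theta)s/d(\tau)$, because $s/d(\tau)\leq2/3\leq W$. Hence
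\begin{equation}\label{eq:Db}
D\leq(1-\theta)\min\{s,\,sm_{b}/\kappa\}\leq\min\{s(1-\theta),\,sB/\kappa\}.
\end{equation}
Also $D\leq pm_{a}$ and $s(1-\theta)=p(n-s/W)\leq p(n-s)$, so
\begin{equation}\label{eq:Da}
D\leq W\theta\min\{m_{a},n-s\}.
\end{equation}

We next bound $\Phi$ from below. It is the expected value of $\partial(Y)$ when each vertex $v$ is put into $Y$ independently with probability $a(v)$. As $|Y|$ is concentrated around $A$, inequality~\eqref{eq:cut} gives
\begin{equation}\label{eq:Phi}
\Phi\geq c(\min\{A,B,s\})-o(1).
\end{equation}
We need one more bound. It will be applied to $a$ and to $1-a$, which have the same value of $\Phi$.

\begin{claim}\label{cl:spread}
Let $x:V\to\{0,\lambda,1\}$, where $0<\lambda<1$, have support of size $m$. If $x(V)\leq s$ and $x(V)\leq\kappa\max\{1-\lambda,1/2\}$, then
$$\Phi(x)\geq\lambda\kappa\min\{m,n-s\}-\max\{0,2\lambda-1\}\,\lambda m^{2}/2.$$
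\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:spread}]
Let $P=x^{-1}(\lambda)$ and $Q=x^{-1}(1)$, and let $e_{PQ}$ be the number of edges between them. Add $\lambda$ times inequality~\eqref{eq:inc} for $P\cup Q$ to $1-\lambda$ times the same inequality for $Q$. Comparing edge by edge with $\Phi(x)$, we obtain
$$\Phi(x)\geq\lambda\kappa\min\{m,n-s\}+(1-\lambda)\kappa|Q|-F,$$
where $F=\lambda(2\lambda-1)e(P)+\lambda e_{PQ}+e(Q)$. If $\lambda\leq1/2$, then $F\leq|Q|\,x(V)\leq(1-\lambda)\kappa|Q|$. If $\lambda>1/2$, then
\begin{align*}
F&=\lambda(2\lambda-1)e(P\cup Q)+(1-\lambda)\big(2\lambda e_{PQ}+(1+2\lambda)e(Q)\big)\\
&\leq\lambda(2\lambda-1)m^{2}/2+2(1-\lambda)|Q|\,x(V),
\end{align*}
and $2x(V)\leq\kappa$. In both cases the claim follows.
\end{proof}

We distinguish two cases, and use Claim~\ref{cl:num} throughout.\\

\noindent{\em Case 1.} $\theta\leq1/2$.
If $A<\min\{s,\kappa(1-\theta)\}$, then Claim~\ref{cl:spread} gives $\Phi\geq\theta\kappa\min\{m_{a},n-s\}$. We are done by~\eqref{eq:Da} and $W\kappa\geq1$.

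Otherwise let $\mu=\min\{B,\kappa(1-\theta)\}$. By~\eqref{eq:Phi}, $\Phi\geq c(\min\{\mu,s\})-o(1)$. If $\mu\geq s$, then~\eqref{eq:Db} gives $D\leq s(1-2w)\leq W^{2}c(s)$. If $\mu<s$, then~\eqref{eq:Db} gives
$$D\leq s\mu/\kappa\leq W^{2}\mu\kappa(1+\theta)/2\leq W^{2}c(\mu).$$

\noindent{\em Case 2.} $\theta>1/2$.
Here $\kappa/2\leq3/4<s$. If $A,B\geq\kappa/2$, then $\Phi\geq3\kappa^{2}/8-o(1)$ by~\eqref{eq:Phi}, while $D\leq s(1-\theta)\leq3W^{2}\kappa^{2}/8$.

If $B<\kappa/2$, then Claim~\ref{cl:spread}, applied to $1-a$, gives
$$W^{2}\Phi\geq(1-\theta)\min\{W^{2}\kappa m_{b},\,W^{2}\kappa(n-s)\}.$$
As $W^{2}\kappa\geq1/\kappa\geq s/\kappa$ and $W^{2}\kappa(n-s)\geq s$, we are done by~\eqref{eq:Db}.

Finally let $A<\kappa/2$, so that $m_{a}\leq\kappa/(2\theta)$, and apply Claim~\ref{cl:spread} to $a$. If $m_{a}\leq n-s$, then $W\kappa\geq2\theta>1$ and~\eqref{eq:Da} give
$$W^{2}\Phi\geq W\theta m_{a}\Big(\frac{W\kappa}{2}+\frac{W\kappa}{4\theta}\Big)\geq W\theta m_{a}\geq D.$$
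If $m_{a}>n-s$, then $W^{2}\kappa^{2}/(8\theta)\leq9/16<s$ gives
$$W^{2}\Phi\geq\theta W^{2}\kappa(n-s)-(2\theta-1)\frac{W^{2}\kappa^{2}}{8\theta}\geq\theta s-(2\theta-1)s=s(1-\theta)\geq D.$$
This completes the proof of the lemma.
\end{proof}

We return to the usual units.

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
By Lemma~\ref{lem:near} we may assume that $n\geq11st/(3\kappa)$. Take a partition $V_{1},\dots,V_{r}$ of $H$ from Theorem~\ref{thm:fk}, with $\zeta=\eta/(10C^{2})$.

Independently for each vertex $v$, put $v$ into $S$ with probability $p$, into $T$ with probability $t\,d(v)/\vol$, and into neither set otherwise. Both probabilities are at most $1/2$. Let
$$\rho_{v}=\frac{s}{W d(v)}\leq\frac{8}{9},\qquad\omega(v)=\begin{cases}1-\rho_{v}&\text{if }v\in T,\\1&\text{otherwise.}\end{cases}$$
By the choice of $w$, we have $\mathbb{E}\,\omega(v)=W$ for every $v$. The {\em cells} of a vertex $\tau$ are the non-empty sets among $V_{i}\cap N(\tau)$ and $V_{i}\setminus N(\tau)$. By Hoeffding's inequality we can fix an outcome in which $|T|=t+o(t)$ and every cell $Q$ of every vertex satisfies
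\begin{equation}\label{eq:cells}
\omega(Q)=W|Q|+o(t),\qquad|S\cap Q|=p|Q|+o(t).
\end{equation}
After removing $o(t)$ vertices from $S$ and $T$, without changing $\omega$, we may assume that $|S|\leq s$ and $|T|\leq t$.

For each $\tau\in T$ we define a flow network on $V$. Every edge $uv$ has capacity $\omega(u)\omega(v)/t$. Every $v\in N(\tau)\setminus S$ can supply $\rho_{\tau}\omega(v)$ units. Every $u\in S$ can absorb $1-\rho_{\tau}$ units if $u\in N(\tau)$, and one unit otherwise.

\begin{claim}\label{cl:flow}
This network has a flow of value at least $s-\rho_{\tau}|N(\tau)\cap S|-\eta t/4$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:flow}]
Consider a cut, and let $Z\subseteq V$ be its absorbing side. Its capacity, increased by $\rho_{\tau}|N(\tau)\cap S|$, equals
\begin{equation}\label{eq:cap}
\rho_{\tau}\,\omega(N(\tau)\cap Z)+|S\setminus Z|+e(\omega1_{Z},\omega1_{V\setminus Z})/t.
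\end{equation}
On each cell $Q$ of $\tau$, let $a$ have the constant value $a_{Q}=\omega(Q\cap Z)/\omega(Q)$. By~\eqref{eq:cells}, the first term of~\eqref{eq:cap} is $s\,a(N(\tau))/d(\tau)+o(t)$. As $\omega=1$ on $S$, we have $|S\cap Z\cap Q|\leq\min\{p,Wa_{Q}\}|Q|+o(t)$. So the first two terms add up to at least $s-D(a)-o(t)$.

The sums of $\omega1_{Z}$ and of $Wa$ over each $V_{i}$ differ by $o(t)$, and the same holds for $\omega1_{V\setminus Z}$ and $W(1-a)$. By Theorem~\ref{thm:fk}, the last term of~\eqref{eq:cap} is at least $W^{2}\Phi(a)/t-\eta t/5-o(t)$. The claim follows from Lemma~\ref{lem:ineq} and the max-flow min-cut theorem.
\end{proof}

For each $\tau$, choose such a flow without directed cycles. Let $\varphi(v)$ be the total amount that enters $v$, including the amount supplied at $v$. We decompose the flow proportionally: whatever enters $v$ is divided among the outgoing edges and absorption at $v$, in proportion to the amounts that they carry. This gives weighted paths, each running from some $v\in N(\tau)\setminus S$ to some $u\in S$. Each has at least one edge. Adding the edge $\tau v$ turns such a path into a walk from $\tau$ to $u$, which we call a {\em $\tau$-route}.

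The weighted sum of the lengths of the paths is at most $|E(H)|/t\leq C^{2}t$. Discard those of length more than $L=4C^{2}/\eta$, and those that contain a vertex $v$ with $\varphi(v)<\eta/(4C)$. For each $\tau$ we lose weight at most $\eta t/2$. Along a remaining path, every edge receives a proportion of at most $\xi=4C/(\eta t)$ of what enters its first end.

The resources are the edges of $H$ and the {\em demands} $(u,\tau)\in S\times T$. To a route we associate the set formed by its edges and its demand. An edge $uv$ has load at most
$$(1-\omega(u))\omega(v)+\omega(u)(1-\omega(v))+\omega(u)\omega(v)\leq1,$$
and every demand has load at most $1$. If $u\in S$ and $\tau\in T$ are adjacent, then the edge $u\tau$ is never the first edge of a route. Hence both this edge and the demand $(u,\tau)$ have load at most $1-\rho_{\tau}$. We take these two resources as one of the pairs $D_{i}$ of Lemma~\ref{lem:round}, with $\rho_{i}=\rho_{\tau}$.

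It remains to bound the joint loads. Order the resources of a route along the walk, with the demand last. The remaining $\tau$-routes that use an edge $y$, and afterwards use a prescribed edge or step to a prescribed vertex, carry at most a proportion $O(L\xi)$ of the weight that the $\tau$-routes had on $y$ before any were discarded. Summing over $\tau$ gives $O(1/t)$. The only case not covered is that of a demand $(u,\tau)$ and the last edge of its route. It involves a single $\tau$, and so contributes at most $1/t$. All joint loads are therefore $O(1/t)$.

Lemma~\ref{lem:round} now gives at least $|T|(s-3\eta t/4)-o(t^{2})\geq st-\eta t^{2}$ edge-disjoint walks that join distinct pairs of $S\times T$. Each walk contains a path with the same ends.
\end{proof}

\section{An average degree theorem}\label{sec:avg}

We extend Proposition~\ref{prop:dense} to sparser graphs. We pass to a subgraph with sublinear expansion, an idea of Koml\'os and Szemer\'edi~\cite{KS}, and we route in it by random walks, as Broder, Frieze and Upfal~\cite{BFU} did in expanders.

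\begin{theorem}\label{thm:avg}
Fix $\beta,\eta\in(0,1)$, and let $t$ be sufficiently large. For $1\leq s\leq t$, every graph with at most $t^{3}$ vertices and average degree at least $2t+s+\beta t$ contains $K_{s,t}$ with defect $\eta t^{2}$.
\end{theorem}

\begin{proof}
Consider the increasing function
$$g(y)=\kappa+\frac{\beta t}{2}\Big(1-\frac{1}{\ln(e+y/t)}\Big),$$
which satisfies $\kappa\leq g(y)<2t$. Let $H$ be a minimal non-empty subgraph with at least $g(n)n$ edges, where $n=|V(H)|$, and let $x=n/t$. Let $C$ be sufficiently large in terms of $\beta$ and $\eta$. If $x\leq C$, we are done by Proposition~\ref{prop:dense}. So assume that $C<x\leq t^{2}$.

By minimality, $H$ has at most $2tn$ edges and minimum degree at least $\kappa\geq t$. Moreover, every non-empty set $Y$ with $|Y|\leq n/2$ satisfies $e(Y)\leq2t|Y|$ and
$$\partial(Y)\geq|Y|\big(g(n)-g(n/2)\big)\geq t|Y|/\ln^{3}x.$$
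Therefore Theorem~\ref{thm:mix} applies with $\phi=1/(1+4\ln^{3}x)$. As $\pi(v)\geq1/(4n)$, the distribution after one ordinary step from any vertex is at most $4x\pi$. Let $L=\lceil\ln^{8}x\rceil$, and call a {\em run} one ordinary step followed by $L$ lazy steps. The end of a run is within total variation distance $1/x$ of $\pi$. Hence two runs from any two vertices can be coupled so that they end at the same vertex with probability at least $1-2/x$.

Choose uniformly at random disjoint sets $S$ and $T$ of sizes $s$ and $t$. The {\em partners} of a vertex of one of these sets are the vertices of the other. Independently for each $u\in S\cup T$, assign to its partners $u'$ distinct neighbors $z(u,u')$ of $u$, uniformly at random. Then, independently for each $(u,\tau)\in S\times T$, take runs from $z(u,\tau)$ and $z(\tau,u)$ that are coupled as above. A {\em half} with {\em origin} $u$ consists of an edge $u\,z(u,u')$ followed by the corresponding run.

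The expected number of pairs whose two halves end at different vertices is at most $2t^{2}/x$. We now count {\em conflicts}, that is, couples of halves that belong to different pairs and share an edge. The implied constants below are absolute.

Two such halves with different origins are independent once $S$ and $T$ are given. If the origins were independent and uniform, each step of the second half would start from a distribution bounded by $4\pi$, and would use a given edge with probability at most $8/(tn)$. Requiring the origins to be distinct at most doubles the probability of a conflict, which is therefore $O(L^{2}/(tn))$. There are $O(t^{4})$ couples of this kind, and they contribute $O(t^{2}L^{2}/x)$ conflicts in expectation.

Two halves with the same origin have different first edges. Given one of them, the run of the other starts at any vertex $v$ with probability at most $1/(t-1)\leq2d(v)/t^{2}$. The bound $2d(v)/t^{2}$ is preserved by every step, so each step of that run uses a given edge with probability at most $4/t^{2}$. There are $O(t^{3})$ couples of this kind, and they contribute $O(tL^{2})$ conflicts in expectation.

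As $x\leq t^{2}$, we have $L^{2}=o(t)$. Thus, for large $C$ and $t$, there is an outcome in which at most $\eta t^{2}$ pairs have halves that end at different vertices or take part in a conflict. For every other pair, the two halves contain a path joining it. These paths are edge-disjoint.
\end{proof}

\section{A coloring theorem}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a $\gamma>0$ such that every graph $G$ with $|V(G)|\leq\gamma\chi(G)^{2}$ contains as an immersion every bipartite graph on at most $(1-\varepsilon)\chi(G)$ vertices. In particular, this holds for every graph $G$ with $\alpha(G)\leq\gamma\chi(G)$.
\end{theorem}

\begin{proof}
The last statement follows from $|V(G)|\leq\alpha(G)\chi(G)$. Assume that $\varepsilon<1$ and let $k=\chi(G)\geq1$. Since $k\geq1/\gamma$, we may assume that $k$ is large. By passing to a subgraph, we may also assume that $G$ is $k$-critical. It is enough to find $K_{s_{0},t_{0}}$ whenever $s_{0}\leq t_{0}$ and $s_{0}+t_{0}\leq(1-\varepsilon)k$.

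Let $b=\lceil\varepsilon k/20\rceil$, $s=s_{0}+2b$, $t=t_{0}+2b$ and $\eta=\varepsilon^{2}/4000$. Then $s+t\leq(1-3\varepsilon/4)k$, $t\geq\varepsilon k/10$ and $\eta k^{2}\leq b^{2}/8$. By Lemma~\ref{lem:clean}, it suffices to show that $G$ contains $K_{s,t}$ with defect $\eta k^{2}$. Let $\delta$ be the minimum degree of $G$. We distinguish two cases.\\

\noindent{\em Case 1.} $\delta\geq2t+s+\varepsilon t/2$.
As $|V(G)|\leq k^{2}\leq t^{3}$, Theorem~\ref{thm:avg} applies with $\beta=\varepsilon/2$.\\

\noindent{\em Case 2.} $\delta<2t+s+\varepsilon t/2$.
Then
$$\delta<2(s+t)-s+\varepsilon k/2\leq2k-s-\varepsilon k.$$
Proposition~\ref{prop:color} gives sets $U$ and $M$ with $|U|\geq s$ and $|U\cup M|\geq s+t$. Take for $S$ any $s$ vertices of $U$, and for $T$ any $t$ other vertices of $U\cup M$. All but at most $\eta k^{2}$ pairs of $S\times T$ are joined by edge-disjoint paths, as required.
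\end{proof}

Since $\chi(G)\geq|V(G)|/\alpha(G)$, we obtain an asymptotic bipartite version of the conjecture of Bustamante et al.~\cite{BQSZ}.

\begin{corollary}
For every $\varepsilon>0$ there is a $\gamma>0$ such that every $n$-vertex graph $G$ with $\alpha(G)\leq\sqrt{\gamma n}$ contains as an immersion every bipartite graph on at most $(1-\varepsilon)n/\alpha(G)$ vertices.
\end{corollary}

\begin{remark}
A disjoint union of $\alpha$ copies of $K_{k}$ contains no biclique on $k+1$ vertices as an immersion. Hence the leading constant in both statements is best possible for every value of the independence number.
\end{remark}

We expect Theorem~\ref{thm:main} to hold with no bound on the order of $G$. The quadratic bound is needed only for the union bound in Claim~\ref{cl:random}, which fails when the color classes are large. For cliques there is a further gap. Proposition~\ref{prop:color} joins almost all pairs among $(1-\eta)k$ vertices except those inside $M$, and we do not know how to join these as well.

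\end{document}
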